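\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}

\title{\bf The Bergman property for homeomorphism groups of the Hilbert cube and the Menger compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Homeo}{{\rm Homeo}}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof : }}
\newcommand{\pff}{\hfill$\Box$\par\smallskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{claim}[thm]{Claim}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the Hilbert cube or a universal Menger compactum of positive dimension. We prove that $\Homeo(X)$ has the Bergman property, so that all of its actions by isometries, continuous or not, have bounded orbits. More precisely, an arbitrary sequence of homeomorphisms of $X$ can be recovered from a single homeomorphism $h$, each term being a product of twelve conjugates of $h^{\pm1}$ by elements fixed in advance. We also show that the homeomorphism group of the pseudo-arc has property (OB).
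\end{abstract}

\section{Introduction}

This paper is concerned with boundedness properties of the homeomorphism groups of some classical homogeneous continua that are not manifolds. The property we are mainly after was isolated by G.M. Bergman \cite{ber}, who established it for infinite symmetric groups.

\begin{defi}
A group $G$ has the {\em Bergman property} if every increasing sequence $(W_n)$ of subsets with union $G$ has a term such that $G=W_n^l$ for some $l$. When the same $l$ serves for all sequences, $G$ is called {\em $l$-Bergman}.
\end{defi}

The Bergman property holds exactly when every action of $G$ by isometries on a metric space has bounded orbits, see de Cornulier \cite{corn}. For a topological group one may ask this only of actions with continuous orbit maps. The resulting weaker condition is {\em property (OB)} of C. Rosendal \cite{ros}.

Among homeomorphism groups, the Bergman property is known for the Cantor set (Droste and G\"obel \cite{drogob}), for spheres (Calegari and Freedman, with an appendix by de Cornulier \cite{cf}) and for euclidean spaces (Le Roux and Mann \cite{lm}). In the last two cases it comes from a stronger statement. A group is {\em strongly distorted} if there are a number $r$ and a sequence of integers $(l_m)$ such that, for any elements $g_0,g_1,\ldots$, one can find $r$ elements in which each $g_m$ is a word of length at most $l_m$. In particular, every countable subset then lies in a finitely generated subgroup. This is the property that Schreier asked about in Problem 111 of the Scottish Book, see \cite{lm}.

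The Hilbert cube $Q=[0,1]^\N$ is of special interest here, because $\Homeo(Q)$ contains a closed copy of every Polish group (Uspenski\u\i\ \cite{usp}). Property (OB) was proved in \cite{ros} both for spheres and for $Q$. For spheres, \cite{cf} shows that the continuity assumption is superfluous. As far as we know, the corresponding question for $Q$ has remained open, as has that for the universal Menger compacta $\mu^k$. Our main result answers both.

\begin{thm}\label{main}
Let $X$ be $Q$ or $\mu^k$, $1\leq k<\infty$, and put $G=\Homeo(X)$. There are a subgroup $\Lambda\leq G$ with four generators and elements $c_{m,i}\in\Lambda$, for $m\geq0$ and $0\leq i\leq 12$, having word length $O(m+1)$ and the following property. For every sequence $g_0,g_1,\ldots$ in $G$ there is an $h\in G$ such that, for all $m$,
\begin{equation}\label{word}
g_m=c_{m,0}\,h\,c_{m,1}\,h\inv\,c_{m,2}\cdots c_{m,10}\,h\,c_{m,11}\,h\inv\,c_{m,12}.
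\end{equation}
\end{thm}

\begin{cor}\label{bergman}
The groups $\Homeo(Q)$ and $\Homeo(\mu^k)$, $k\geq1$, are $25$-Bergman and strongly distorted. In each of them, every countable subset is contained in a subgroup with five generators.
\end{cor}

Consequently, these groups fix a point whenever they act by isometries on a Hilbert space or, more generally, on a complete CAT(0) space. Moreover, none of them is the union of a countable chain of proper subgroups.

The plan of the proof is that of Calegari and Freedman. One first factors a homeomorphism into pieces with controlled supports, and then stores infinitely many pieces in one infinite product. The second step goes back to Anderson \cite{and1}, Fisher \cite{fisher} and Galvin \cite{galvin}, and we use it in essentially the form found in \cite{cf,lm}. For spheres, the first step rests on the annulus theorem. We obtain a substitute from the characterisation theorems of Toru\'nczyk and Bestvina, by exhibiting $X$ as a two-ended stack of copies of itself. Since this does not use the product structure of $Q$, it covers all the spaces at once. It shows that $G$ is a product of six fixed subgroups, each supported in a proper closed set. This is a uniform version of the stability of homeomorphisms, which for $Q$ is due to Wong \cite{wong}; for Menger compacta, see Chapter 4 of Chigogidze \cite{chi}.

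The pseudo-arc $P$ calls for a different method. All of its composants are dense, so a homeomorphism that is the identity on a non-empty open set preserves each composant. Such homeomorphisms therefore do not generate the transitive group $\Homeo(P)$. We have not been able to decide whether $\Homeo(P)$ has the Bergman property, but we do prove the topological version.

\begin{thm}\label{pseudo}
For every neighbourhood $U$ of the identity in $\Homeo(P)$ there is an element $a$ such that $\Homeo(P)=Ua\inv UaU$. Hence $\Homeo(P)$ has property (OB).
\end{thm}

Throughout, a {\em compactum} is a compact metrisable space, maps are continuous, and spaces of maps carry the uniform topology. A homeomorphism is {\em supported} in a set if it is the identity outside of that set. We write $[f,g]=fgf\inv g\inv$.

\section{The Hilbert cube and the Menger compacta}

We put $\mu^\infty=Q$ and fix $1\leq k\leq\infty$ and $X=\mu^k$. For $k=\infty$, the condition $\dim\leq k$ is void.

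\begin{defi}
A non-empty compactum $Y$ is an ${\rm AE}(k)$ if, whenever $D$ is a compactum with $\dim D\leq k$, every map from a closed subset of $D$ into $Y$ extends over $D$. A closed set $Z\subseteq X$ is a {\em $Z$-set} if the identity of $X$ is a limit of maps $X\to X\setminus Z$.
\end{defi}

We need the following known results. For finite $k$ they are due to Bestvina \cite{best}, and for $k=\infty$ to Toru\'nczyk \cite{tor}, Chapman \cite{chap} and Anderson \cite{and2}. Expositions are given in \cite{chi} and \cite{vM}.

\begin{thm}\label{tools}
(i) A compactum $Y$ is homeomorphic to $X$ if and only if $\dim Y\leq k$, $Y$ is an ${\rm AE}(k)$, and every map into $Y$ from a compactum of dimension $\leq k$ is a limit of embeddings.\\
(ii) A compact ${\rm AE}(k)$ that is covered by open sets homeomorphic to open subsets of $X$ is homeomorphic to $X$.\\
(iii) Every homeomorphism between two $Z$-sets of $X$ extends to a homeomorphism of $X$.\\
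(iv) Points are $Z$-sets, finite unions of $Z$-sets are $Z$-sets, and every compactum of dimension $\leq k$ is homeomorphic to a $Z$-set of $X$.
\end{thm}

We shall also use the standard fact that extensions can be chosen with control.

\begin{lemma}\label{control}
For every $\eps>0$ there is a $\delta>0$ with the following property. If $D$ is a compactum of dimension $\leq k$, $A\subseteq D$ is closed, $f:D\to X$ is a map and $g:A\to X$ is $\delta$-close to $f|_A$, then $g$ has an extension $D\to X$ that is $\eps$-close to $f$.
\end{lemma}

\pf Suppose that $(D_n,A_n,f_n,g_n)$ is a counterexample for $\delta=1/n$. Embed the $D_n$ as pairwise disjoint subsets of $Q$ converging to a point $o$ outside all of them. Identify $D_n$ with $\{(f_n(x),x)\mid x\in D_n\}\subseteq X\times Q$, and $X$ with $X\times\{o\}$. Then $D=X\cup\bigcup_nD_n$ is compact, and $\dim D\leq k$ by the countable sum theorem. The identity of $X$ and the $g_n$ together form a map from the closed set $X\cup\bigcup_nA_n$ into $X$. Extend it to $g:D\to X$. By uniform continuity, the distance between $g|_{D_n}$ and $f_n$ tends to $0$, which is a contradiction. \pff

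\begin{defi}
A {\em block} is a triple $(C,V^-,V^+)$, where $C$ is homeomorphic to $X$ and $V^-,V^+$ are disjoint $Z$-sets of $C$, each homeomorphic to $X$. We call $V^\pm$ the {\em walls} of the block.
\end{defi}

Blocks exist by Theorem \ref{tools} (iv), applied to the disjoint union of two copies of $X$.

\begin{lemma}\label{blocks}
Let $(C,V^-,V^+)$ and $(\tilde C,\tilde V^-,\tilde V^+)$ be blocks.\\
(i) Any two homeomorphisms $V^-\to\tilde V^-$ and $V^+\to\tilde V^+$ have a common extension to a homeomorphism $C\to\tilde C$.\\
(ii) The identity of $C$ is a limit of maps $C\to C\setminus V^-$ fixing $V^+$ pointwise. The same holds with the walls interchanged.
\end{lemma}

\pf Part (i) is Theorem \ref{tools} (iii), applied to $V^-\cup V^+$. For (ii), take a closed neighbourhood $N$ of $V^-$ disjoint from $V^+$, and let $0<\eps<{\rm dist}(V^-,C\setminus N)$. Choose $r:C\to C\setminus V^-$ sufficiently close to the identity. By Lemma \ref{control}, the map that equals $r$ on $N$ and the identity on $V^+$ extends to a map $C\to C$ which is $\eps$-close to the identity. The image of $N$ misses $V^-$ by the choice of $r$, and that of $C\setminus N$ does so by the choice of $\eps$. \pff

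Take now blocks $(C_n,V_n,V_{n+1})$, $n\in\Z$, glued in such a way that $C_{n-1}\cap C_n=V_n$ and non-consecutive blocks are disjoint. Their union is locally compact. Let $Y$ be its compactification by two points $p$ and $q$, where $C_n\to p$ as $n\to+\infty$ and $C_n\to q$ as $n\to-\infty$. Choose a map $\lambda:Y\to[-\infty,\infty]$ such that
$$
\lambda\inv(n)=V_n,\qquad \lambda\inv([n,n+1])=C_n,\qquad \lambda(p)=\infty,\qquad\lambda(q)=-\infty .
$$
We write $Y_{[m,n]}=\lambda\inv([m,n])$ and $Y_{\geq n}=\lambda\inv([n,\infty])$, and define $Y_{>n}$, $Y_{\leq n}$ and $Y_{<n}$ in the same manner. The sets $Y_{\geq n}$ and $Y_{\leq n}$ form neighbourhood bases at $p$ and $q$ respectively.

\begin{prop}\label{stack}
$Y$ is homeomorphic to $X$, and $(Y_{[m,n]},V_m,V_n)$ is a block for all integers $m<n$.
\end{prop}

\pf We check the conditions of Theorem \ref{tools} (i) for $Y$ and for $Y_{[m,n]}$. The dimension is at most $k$ by the countable sum theorem.

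Let $D$ be a compactum of dimension $\leq k$, $A\subseteq D$ a closed set and $f:A\to Y$ a map. Extend $\lambda f$ to a map $\ell:D\to[-\infty,\infty]$. For each $j\in\Z$, $f$ sends $A\cap\ell\inv(j)$ into $V_j$, so we can extend it over $\ell\inv(j)$ with values in $V_j$. Having done this, we can extend it over each $\ell\inv([j,j+1])$ with values in $C_j$. Finally, send $\ell\inv(\infty)$ to $p$ and $\ell\inv(-\infty)$ to $q$. The resulting function $F$ is continuous where $\ell$ is finite, and there it satisfies $|\lambda F-\ell|\leq1$. It is therefore continuous everywhere. So $Y$ is an ${\rm AE}(k)$. Taking $\ell$ with values in $[m,n]$, we get the same for $Y_{[m,n]}$.

\begin{claim}
Every map $f:D\to Y_{[m,n]}$, where $D$ is a compactum of dimension $\leq k$, is a limit of embeddings.
\end{claim}

\noindent{\em Proof of claim:} Put $V=V_m\cup\ldots\cup V_n$, $A=f\inv(V)$ and $D_j=f\inv(C_j)$ for $m\leq j<n$. The walls are disjoint copies of $X$, so we can approximate $f|_A$ by an embedding $e:A\to V$ that sends $f\inv(V_j)$ into $V_j$ for each $j$. Let $\mathcal E_j$ be the complete metric space of all maps $D_j\to C_j$ that agree with $e$ on $A\cap D_j$. By Lemma \ref{control}, if $e$ is close enough to $f|_A$, then $\mathcal E_j$ contains a map as close to $f|_{D_j}$ as we wish.

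Given a compact $K\subseteq D_j\setminus A$ and $\eta>0$, consider the set of $\phi\in\mathcal E_j$ such that $\phi(K)\cap V=\emptyset$ and all fibres of $\phi|_K$ have diameter $<\eta$. This set is open. To see that it is dense, take any $\phi\in\mathcal E_j$ and push $\phi|_K$ off the $Z$-set $V_j\cup V_{j+1}$. Approximate the result by an embedding that still misses this set, keep $\phi$ unchanged on $A\cap D_j$, and extend by Lemma \ref{control}.

As $D_j\setminus A$ is an increasing union of countably many compact sets, Baire's theorem provides $\phi_j\in\mathcal E_j$, close to $f|_{D_j}$, which maps $D_j\setminus A$ injectively into $C_j\setminus V$. Distinct $D_j$ meet only inside $A$, so the $\phi_j$ define a map on $D$. It is injective, because $e$ is injective and the sets $V$ and $C_j\setminus V$ are pairwise disjoint. \pff

Thus $Y_{[m,n]}$ is homeomorphic to $X$. Applying Lemma \ref{blocks} (ii) to $C_m$ and to $C_{n-1}$, and extending by the identity, we see that $V_m$ and $V_n$ are $Z$-sets of $Y_{[m,n]}$.

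Since the walls are ${\rm AE}(k)$, $Y_{\geq n}$ retracts onto $V_n$ and $Y_{\leq-n}$ retracts onto $V_{-n}$. This gives retractions $Y\to Y_{[-n,n]}$, which tend to the identity as $n\to\infty$. Hence the claim also holds for maps into $Y$, and $Y$ is homeomorphic to $X$. \pff

From here on we identify $X$ with $Y$ and write $G=\Homeo(X)$.

\begin{lemma}\label{shift}
Let $(m_j)_{j\in\Z}$ and $(n_j)_{j\in\Z}$ be strictly increasing sequences of integers. There is a $g\in G$, fixing $p$ and $q$, that maps $V_{m_j}$ onto $V_{n_j}$ and $Y_{[m_j,m_{j+1}]}$ onto $Y_{[n_j,n_{j+1}]}$ for every $j$. If $m_j=n_j$ for all $j\leq0$, then $g$ can be taken to be the identity on $Y_{\leq m_0}$. If $m_j=n_j$ for all $j\geq0$, it can be taken to be the identity on $Y_{\geq m_0}$.
\end{lemma}

\pf Choose homeomorphisms $V_{m_j}\to V_{n_j}$ and extend them over the blocks by Lemma \ref{blocks} (i), using the identity where required. The result extends continuously to $p$ and $q$. \pff

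In particular, we can fix a {\em shift} $T\in G$ such that $T(V_n)=V_{n+1}$ and $T(C_n)=C_{n+1}$ for all $n$. As $j\to\infty$, the sets $T^j(Y_{\geq n})$ shrink to $p$ and the sets $T^{-j}(Y_{\leq n})$ shrink to $q$. Also, $G$ is transitive on $X$ by Theorem \ref{tools} (iii) and (iv). This proves the following.

\begin{lemma}\label{compress}
Each of the sets $Y_{\geq n}$ and $Y_{\leq n}$ can be moved into any non-empty open subset of $X$ by an element of $G$.
\end{lemma}

The next lemma takes the place of the annulus theorem.

\begin{lemma}\label{annulus}
Suppose $g\in G$ and $g(p)\neq q$. Then there are $n\geq1$ and $f\in G$ such that $f$ is the identity on $Y_{\leq-n}$ and agrees with $g$ on $Y_{\geq n}$.
\end{lemma}

\pf Choose $n\geq1$ so large that $g(Y_{\geq n-1})$ is disjoint from $Y_{\leq-n+1}$, and put
$$
E=X\setminus\big(Y_{<-n}\cup g(Y_{>n})\big).
$$
We show that $(E,V_{-n},g(V_n))$ is a block. As $Y_{\leq-n}$ retracts onto $V_{-n}$ and $g(Y_{\geq n})$ retracts onto $g(V_n)$, the compactum $E$ is a retract of $X$, and hence an ${\rm AE}(k)$. It is covered by the three relatively open sets
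$$
X\setminus\big(Y_{\leq-n}\cup g(Y_{\geq n})\big),\qquad C_{-n}\setminus V_{-n+1},\qquad g(C_{n-1}\setminus V_{n-1}),
$$
each of which is homeomorphic to an open subset of $X$. So $E$ is homeomorphic to $X$ by Theorem \ref{tools} (ii).

The block $C_{-n}$ is contained in $E$, and its frontier in $E$ lies in $V_{-n+1}$. The maps $C_{-n}\to C_{-n}\setminus V_{-n}$ given by Lemma \ref{blocks} (ii) therefore extend by the identity to maps $E\to E\setminus V_{-n}$. This shows that $V_{-n}$ is a $Z$-set of $E$. The same argument with the block $g(C_{n-1})$ applies to $g(V_n)$.

By Proposition \ref{stack} and Lemma \ref{blocks} (i), there is a homeomorphism $Y_{[-n,n]}\to E$ that is the identity on $V_{-n}$ and equals $g$ on $V_n$. Together with the identity on $Y_{\leq-n}$ and $g$ on $Y_{\geq n}$, it defines the required $f$. \pff

\section{Groups of homeomorphisms}

\subsection*{Bounded fragmentation}

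Let $G_+$ be the group of all $g\in G$ that are the identity on $Y_{\leq0}$, and $G_-$ the group of those that are the identity on $Y_{\geq1}$.

\begin{prop}\label{six}
$G=G_-G_+G_-G_+G_-G_+$.
\end{prop}

\pf Assume first that $g(p)\neq q$, and let $n$ and $f$ be given by Lemma \ref{annulus}. Then $g=ff'$, where $f$ is the identity on $Y_{\leq-n}$ and $f'=f\inv g$ is the identity on $Y_{\geq n}$. By Lemma \ref{shift}, there are $r\in G_-$ with $r(Y_{\leq-n})=Y_{\leq0}$ and $r'\in G_+$ with $r'(Y_{\geq n})=Y_{\geq1}$. Then $rfr\inv\in G_+$ and $r'f'(r')\inv\in G_-$. So $f\in G_-G_+G_-$ and $f'\in G_+G_-G_+$, as desired.

For the remaining case we need an $e\in G_+$ with $e(p)\neq p$. Lemma \ref{shift} gives a non-trivial $s\in G_+$. Let $x$ be a point moved by $s$, so that $x\neq q$. By Theorem \ref{tools} (iii) and (iv), there is a $u\in G$ with $u(x)=p$ and $u(q)=q$. Then $usu\inv$ moves $p$ and is the identity near $q$, and we can take $e=T^jusu\inv T^{-j}$ with $j$ large.

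If now $g(p)=q$, then $ge(p)\neq q$. So $ge\in(G_-G_+)^3$ by the first case, and $g=(ge)e\inv$ belongs to the same set. \pff

\subsection*{Sequences of homeomorphisms}

\begin{lemma}\label{store}
There are a non-empty open set $B\subseteq X$ and an $S\in G$ such that, for every sequence $b_0,b_1,\ldots$ of homeomorphisms supported in $B$, there is an $h\in G$ with
$$
b_j=[T^{-j}hT^j,S]\qquad\textrm{for all } j\geq0 .
$$
\end{lemma}

\pf Put $O_n=C_n\setminus(V_n\cup V_{n+1})$. These sets are non-empty, open and pairwise disjoint, and $T(O_n)=O_{n+1}$. By Lemma \ref{shift}, there is an $S_0\in G$ that is the identity on $Y_{\leq-1}$ and satisfies $S_0(O_i)=O_{i+1}$ for $i\geq0$. Using Lemma \ref{compress}, choose $c\in G$ with $c(Y_{\geq-1})\subseteq O_0$, and let
$$
S=cS_0c\inv,\qquad B=c(O_0).
$$
Then $S$ is supported in $O_0$, and the sets $S^i(B)=c(O_i)$, $i\geq0$, are pairwise disjoint subsets of $O_0$ whose diameters tend to $0$. As the diameters of the sets $T^j(O_0)=O_j$ also tend to $0$, the open sets $T^jS^i(B)$, $i,j\geq0$, are pairwise disjoint and only finitely many of them exceed any given positive diameter. Therefore
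$$
h=\prod_{i,j\geq0}T^jS^i\,b_j\,S^{-i}T^{-j}
$$
converges uniformly to a continuous bijection of $X$, that is, to an element of $G$.

Fix $j$ and put $a=\prod_{i\geq0}S^ib_jS^{-i}$, which is supported in $O_0$. Then $T^{-j}hT^j=aa'$, where $a'$ is the identity on $O_0$ and hence commutes with both $a$ and $S$. Since $SaS\inv=b_j\inv a$, we obtain
$$
[T^{-j}hT^j,S]=[a,S]=a(b_j\inv a)\inv=b_j .
$$
\pff

\noindent{\em Proof of Theorem \ref{main}:} Let $B$ and $S$ be as in Lemma \ref{store}. By Lemma \ref{compress}, there are $d_+,d_-\in G$ such that $d_+(Y_{\geq0})\subseteq B$ and $d_-(Y_{\leq1})\subseteq B$. Let $\Lambda$ be generated by $S,T,d_+,d_-$. Write $d_j=d_-$ for $j$ even and $d_j=d_+$ for $j$ odd, and put
$$
u_j=d_j\inv T^{-j},\qquad v_j=d_j\inv ST^{-j}.
$$
None of these choices depends on the sequence $(g_m)$.

Given this sequence, use Proposition \ref{six} to write $g_m=f_{6m}f_{6m+1}\cdots f_{6m+5}$, where $f_j\in G_-$ for $j$ even and $f_j\in G_+$ for $j$ odd. Each $b_j=d_jf_jd_j\inv$ is supported in $B$. With $h$ given by Lemma \ref{store}, we have
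$$
f_j=d_j\inv[T^{-j}hT^j,S]d_j=(u_jhu_j\inv)(v_jh\inv v_j\inv).
$$
Multiply these identities for $j=6m,\ldots,6m+5$ and combine adjacent factors from $\Lambda$. This yields (\ref{word}), with coefficients $c_{m,i}$ that are independent of $(g_m)$ and have word length at most $12m+14$. \pff

\noindent{\em Proof of Corollary \ref{bergman}:} By (\ref{word}), $g_m$ is a word of length at most $13(12m+14)+12$ in the five elements $S,T,d_+,d_-,h$. This proves strong distortion and the statement about countable subsets.

Let $(W_n)$ be an increasing sequence with union $G$, and suppose that $W_n^{25}\neq G$ for all $n$. For each $m$, choose $n_m\geq m$ so large that $W_{n_m}$ contains $c_{m,0},\ldots,c_{m,12}$, and then choose $g_m\notin W_{n_m}^{25}$. Let $h$ be given by Theorem \ref{main}. For $m$ large, both $h$ and $h\inv$ belong to $W_{n_m}$. Then all $25$ factors on the right of (\ref{word}) lie in $W_{n_m}$, contradicting the choice of $g_m$. \pff

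\section{The pseudo-arc}

Let $P$ be the pseudo-arc with a compatible metric $d$, let $I=[0,1]$, and denote the supremum norm by $\|\cdot\|$. Recall that $P$ is a one-dimensional continuum and that, being chainable, it admits maps onto $I$ with arbitrarily small fibres. We use the following special case of the projective homogeneity theorem of Irwin and Solecki \cite{is}.

\begin{thm}\label{homog}
If $\alpha,\beta:P\to I$ are surjective maps and $\delta>0$, there is an $h\in\Homeo(P)$ such that $\|\alpha h-\beta\|<\delta$.
\end{thm}

For an even integer $N\geq2$, define $z_N:I\to I$ by $z_N(s)={\rm dist}(Ns,2\Z)$. This zigzag map is surjective and $N$-Lipschitz. The point of the next lemma is that $z_N$ does not depend on $\sigma$ and $\tau$.

\begin{lemma}\label{zigzag}
For any surjective maps $\sigma,\tau:P\to I$ there are surjective maps $\alpha,\beta:P\to I$ such that
$$
\|\alpha-\sigma\|\leq 6/N,\qquad\|\beta-\tau\|\leq 6/N,\qquad z_N\alpha=z_N\beta .
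$$
\end{lemma}

\pf Give $I^2$ the maximum metric and consider
$$
L=\{(s,t)\in I^2\mid z_N(s)=z_N(t)\}=\{(s,t)\in I^2\mid N(s-t)\in2\Z\ \textrm{ or }\ N(s+t)\in2\Z\}.
$$
Let $F$ be the finite set of points $(i/N,j/N)\in I^2$, where $i,j$ are integers and $i+j$ is odd. The grid $L$ cuts $I^2$ into the cells $\{|Ns-i|+|Nt-j|\leq1\}\cap I^2$, one for each point of $F$. These are tilted squares or, along the boundary of $I^2$, halves of such. Radial projection from the points of $F$ defines a retraction $r:I^2\setminus F\to L$ that moves no point by more than $2/N$.

The image of $\phi=(\sigma,\tau):P\to I^2$ meets all four sides of $I^2$, and every point of a side is within $1/N$ of a point of $L$ on the same side. As $P$ has no isolated points, we can find distinct $x_1,\ldots,x_4\in P$ and points $y_1,\ldots,y_4\in L$, one on each side, such that $\phi(x_i)$ is within $2/N$ of $y_i$. Interpolating linearly between $\phi$ and $y_i$ on small disjoint neighbourhoods of the $x_i$, we obtain a map $\phi':P\to I^2$ within $3/N$ of $\phi$ such that $\phi'(x_i)=y_i$.

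Since $\dim P=1$, every value of a map $P\to I^2$ is unstable (see Chapter VI of \cite{hw}). So $\phi'$ is a limit of maps whose images miss the finite set $F$. On small neighbourhoods of the $x_i$, the map $\phi'$ stays at a positive distance from $F$. Interpolating there between $\phi'$ and a sufficiently close approximation, we get a map $\phi'':P\to I^2\setminus F$ within $1/N$ of $\phi'$ such that $\phi''(x_i)=y_i$.

Put $(\alpha,\beta)=r\phi''$. This map is within $6/N$ of $\phi$ and takes values in $L$. Its image contains $y_1,\ldots,y_4$, so both $\alpha$ and $\beta$ take the values $0$ and $1$. As $P$ is connected, they are surjective. \pff

\noindent{\em Proof of Theorem \ref{pseudo}:} Choose $\eta>0$ such that $U$ contains every homeomorphism that moves all points by less than $\eta$. Let $\pi:P\to I$ be a surjective map whose fibres have diameter $<\eta$. By compactness, there is an $\eps>0$ such that $|\pi(x)-\pi(y)|<\eps$ implies $d(x,y)<\eta$. For $f,f'\in\Homeo(P)$ we therefore have
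\begin{equation}\label{close}
\|\pi f-\pi f'\|<\eps\ \Longrightarrow\ f'f\inv\in U .
\end{equation}
Fix an even $N>12/\eps$. By Theorem \ref{homog}, there is an $a\in\Homeo(P)$ with $\|\pi a-z_N\pi\|<\eps/4$.

Let $g\in\Homeo(P)$ be arbitrary. Apply Lemma \ref{zigzag} to $\sigma=\pi$ and $\tau=\pi g$ to obtain $\alpha$ and $\beta$. Using Theorem \ref{homog} again, choose $h_1,h_2\in\Homeo(P)$ such that
$$
\|\pi h_1-\alpha\|<\frac{\eps}{4N},\qquad\|\pi h_2-\beta\|<\frac{\eps}{4N}.
$$
Then $\|\pi h_1-\pi\|<\eps$ and $\|\pi h_2-\pi g\|<\eps$, so $h_1\in U$ and $gh_2\inv\in U$ by (\ref{close}). Moreover,
$$
\|\pi ah_1-z_N\alpha\|\leq\|\pi ah_1-z_N\pi h_1\|+N\|\pi h_1-\alpha\|<\eps/2,
$$
and in the same way $\|\pi ah_2-z_N\beta\|<\eps/2$. As $z_N\alpha=z_N\beta$, it follows that $\|\pi ah_1-\pi ah_2\|<\eps$, and so $ah_2h_1\inv a\inv\in U$. Thus
$$
g=(gh_2\inv)(h_2h_1\inv)h_1\in Ua\inv UaU .
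$$

Finally, suppose that $\Homeo(P)$ acts by isometries on a metric space $(M,\rho)$ with continuous orbit maps, and let $x\in M$. Applying the above to $U=\{g\mid\rho(gx,x)<1\}$, we find that $\rho(gx,x)\leq3+2\rho(ax,x)$ for all $g$. \pff

\begin{quest}
Does $\Homeo(P)$ have the Bergman property?
\end{quest}

\end{document}
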